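\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bareta}{\bar{\eta}}
\newcommand{\He}{H_{\mathrm{ev}}}

\begin{document}

\title{{\bf An elementary construction of solitary waves\\ with an interior stagnation point}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steady two-dimensional gravity waves on water of finite depth with constant
vorticity are considered. Kozlov, Kuznetsov and Lokharu showed by spatial
dynamics that, for every sufficiently large negative vorticity, there is a
solitary wave of elevation whose flow is unidirectional at infinity and has an
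eddy resting on the bottom below the crest. We give a short, self-contained proof
of this theorem. The wave is found by applying the contraction principle to one
scalar equation. The whole streamline pattern then follows from the maximum
principle and the convexity of the stream function in the vertical direction.
\end{abstract}

\section{Introduction}

This paper deals with steady two-dimensional gravity waves on an ideal fluid of
finite depth, with constant vorticity and without surface tension. When the
vorticity is strong, a solitary wave can carry an eddy. Far from the crest all the
water moves in one direction relative to the wave, but under the crest there is a
region of closed streamlines attached to the bottom. The existence of such waves
is a theorem of Kozlov, Kuznetsov and Lokharu \cite{KKL}. Our purpose is to prove
it using only textbook analysis.

For irrotational flows, Friedrichs and Hyers \cite{FH} obtained small solitary
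waves by perturbing the long-wave approximation. Their method becomes especially
short when the problem is written as a fixed-point equation containing a Fourier
multiplier that converges in operator norm in the long-wave limit. This was done
by Friesecke and Pego \cite{FP} for lattice waves and by Pego and Sun
\cite[Section~5 and Appendix~A]{PS} for irrotational water waves in conformal
variables; see also Stefanov and Wright \cite{SW} for the Whitham equation.

Small solitary waves on unidirectional rotational flows were constructed by
Ter-Krikorov \cite{TK}, Hur \cite{Hur} and Groves and Wahl\'en \cite{GW}. Closed
streamlines beneath periodic waves with constant vorticity were found by Wahl\'en
\cite{W}, and Constantin and Varvaruca \cite{CV} treated these waves by conformal
mapping. The proof in \cite{KKL} starts from a laminar flow with a
counter-current, reduces the problem to a centre manifold and studies a homoclinic
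orbit of the reduced Hamiltonian system. Later, Haziot and Wheeler \cite{HW}
combined a centre-manifold reduction with global bifurcation to get branches of
solitary waves with constant vorticity. Lokharu and Wheeler \cite{LW} followed
these branches up to a wave with a single stagnation point on the bottom.

The proof below needs no centre manifold, Hamiltonian structure or continuation
argument. We normalise by the flow at infinity, which makes the limit of large
vorticity regular, and tie both parameters of the problem to one small number
$\eps$. The wave is then a fixed point of a contraction in $H^3(\RR)$. One
application of the maximum principle determines the sign of the vertical velocity
everywhere, and the streamlines can be read off on each vertical line separately.

The tools are borrowed. The conformal formulation is that of \cite{CV,HW}, and the
fixed-point scheme is that of \cite{FP,PS}. Dividing by a positive function before
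applying the maximum principle is a classical device \cite{PW}, and Hopf's lemma
is applied to the vertical velocity on the bottom as in \cite{LW}. Our
contribution is to combine them into a direct proof; no result on water waves is
assumed.

The theorem is stated in Subsection 1.1. In Section 2 the problem is scaled and
turned into an equation on the line, which is solved in Section 3 (Theorem 2).
The properties of the flow are established in Section 4.

\subsection{Statement of the problem and the main result}

We use the non-dimensional variables of \cite{KKL}, in which the mass flux and
the acceleration due to gravity equal one. In the frame moving with the wave, the
water occupies the domain $0<Y<\eta(X)$, $X\in\RR$, and has velocity
$(\psi_Y,-\psi_X)$. For a given $b>0$ (the vorticity is $-b$), one seeks $\psi$,
$\eta$ and a Bernoulli constant $R$ such that
\begin{subequations}\label{P}
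\begin{alignat}{2}
\psi_{XX}+\psi_{YY}&=b &\qquad&\text{for } 0<Y<\eta(X),\\
\psi&=0 &&\text{on } Y=0,\\
\psi&=1 &&\text{on } Y=\eta(X),\\
|\nabla\psi|^2+2Y&=R &&\text{on } Y=\eta(X).
\end{alignat}
\end{subequations}
For a solitary wave one also requires that, with some $h>0$,
\begin{equation}\label{sw}
\eta(X)\to h \quad\text{and}\quad \psi_X(X,Y)\to0 \quad\text{as } X\to\pm\infty .
\end{equation}
A \emph{stagnation point} is a zero of $\nabla\psi$, and a \emph{critical level}
is a curve on which $\psi_Y=0$.

\begin{theorem}\label{T1}
For every sufficiently large $b$, problem \eqref{P}, \eqref{sw} has a solution
which is even in $X$, of class $C^2$ up to the boundary and unidirectional at
infinity, and for which the following assertions hold.

{\rm (i)} $\eta'(X)<0$ for $X>0$. Hence $\eta>h$ on $\RR$, and the only crest is
at $X=0$.

{\rm (ii)} The bottom contains exactly two stagnation points $(\pm X_*,0)$. They
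are joined inside the fluid by two smooth curves $Y=Y_1(X)$ and $Y=Y_2(X)$,
$|X|<X_*$, where $0<Y_1<Y_2<\eta$. The lower curve is the critical level;
$\psi_Y$ is negative below it and positive in the rest of the fluid. The upper
curve is the critical streamline, on which $\psi=0$.

{\rm (iii)} The only stagnation point off the bottom is $(0,Y_1(0))$. All
streamlines in the region $0<Y<Y_2(X)$, $|X|<X_*$, are closed curves surrounding
this point.

{\rm (iv)} All streamlines above the critical one are graphs of $C^2$ functions
on $\RR$, and so are diffeomorphic to the free surface.
\end{theorem}

This is Theorem 1 of \cite{KKL}, with monotonicity of the profile and the exact
number of stagnation points added. In the arXiv version of that paper both curves
in (ii) are called streamlines. As its abstract and Figure~1 make clear, the lower
one is the curve $\psi_Y=0$; the stream function is not constant along it.

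\section{Reformulation of the problem}

For $0<\eps<1/2$ we put
\[
\omega=1-2\eps^2,\qquad m=\tfrac12+\eps^2,\qquad h=(\eps/m)^{2/3},
\]
and scale the variables as follows:
\[
(X,Y)=(hx,hy),\qquad \eta(X)=h\bareta(x),\qquad \psi(X,Y)=m^{-1}\Psi(x,y).
\]
Since $m^2h^3=\eps^2$, problem \eqref{P} with
\begin{equation}\label{b}
b=\frac{\omega}{mh^2}=\omega\, m^{1/3}\eps^{-4/3},\qquad R=\frac{1+2\eps^2}{m^2h^2}
\end{equation}
is equivalent to
\begin{subequations}\label{S}
\begin{alignat}{2}
\Delta\Psi&=\omega &\qquad&\text{in } D=\{0<y<\bareta(x)\},\label{S1}\\
\Psi&=0 &&\text{on } y=0,\label{S2}\\
\Psi&=m &&\text{on } y=\bareta(x),\label{S3}\\
|\nabla\Psi|^2+2\eps^2(y-1)&=1 &&\text{on } y=\bareta(x).\label{S4}
\end{alignat}
\end{subequations}
The value of $b$ in \eqref{b} is continuous in $\eps$ and tends to $+\infty$ as
$\eps\to0$. It is therefore enough to find, for every small $\eps$, a solution of
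\eqref{S} with the properties listed in Theorem~\ref{T1}.

Problem \eqref{S} has the laminar solution
\[
\bareta=1,\qquad \Psi=U(y)=\tfrac12\omega y^2+2\eps^2y ,
\]
for which $U(1)=m$ and $U'(1)=1$. This will be the flow at infinity. It is
unidirectional, but its speed on the bottom is only $2\eps^2$, so a wave whose
amplitude is of order $\eps^2$ can reverse it there.

Throughout, $C$ and the constants implied by $O(\cdot)$ do not depend on $\eps$
or on the point considered.

\subsection{Extension to a strip}

Let $\He^n$ be the space of real even functions in the Sobolev space $H^n(\RR)$,
with norm $\|\cdot\|_n$. Recall that $H^n(\RR)$ is closed under multiplication,
which is continuous, when $n\ge1$. The Fourier transform
$\hat f(k)=\int f(\xi)\E^{-\ii k\xi}\,\D\xi$ of $f\in\He^3$ is real and even, and
the Cauchy--Schwarz inequality gives
\begin{equation}\label{emb}
\int_\RR(1+|k|)^2|\hat f(k)|\,\D k\le C\|f\|_3 .
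\end{equation}
In particular, $\|f\|_{C^2}\le C\|f\|_3$. On the closure of the strip
$S=\{\zeta=\xi+\ii t:\ 0<t<1\}$ we define
\[
(Ef)(\zeta)=\frac1{2\pi}\int_\RR\frac{\sin k\zeta}{\sinh k}\,\hat f(k)\,\D k .
\]
As $\hat f$ is even, the derivative can be written as
\begin{equation}\label{Eprime}
(Ef)'(\zeta)=\frac1{2\pi}\int_\RR a(k,t)\,\E^{\ii k\xi}\hat f(k)\,\D k,
\qquad a(k,t)=\frac{k\E^{-kt}}{\sinh k}.
\end{equation}
The function $a$ is smooth, $a(0,t)=1$, and $\E^{|k|}/\sinh|k|$ is bounded for
$|k|\ge1$. Hence
\begin{equation}\label{a}
|a(k,t)-1|\le C|k| \qquad\text{for } k\in\RR,\ 0\le t\le1 .
\end{equation}
By \eqref{emb} and \eqref{a}, $Ef$ is holomorphic in $S$ and belongs to
$C^2(\overline S)$. By the Riemann--Lebesgue lemma, $(Ef)'\to0$ as
$|\xi|\to\infty$, uniformly in $t$. Moreover,
$(Ef)(-\bar\zeta)=-\overline{(Ef)(\zeta)}$, and
\begin{equation}\label{trace}
\im Ef=0\ \text{ on } t=0;\qquad
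\im Ef=f,\quad (Ef)'=Gf+\ii f'\ \text{ on } t=1 ,
\end{equation}
where $G$ is the Fourier multiplier with symbol $k\coth k$.

\subsection{An equation for the surface elevation}

\begin{lemma}\label{L1}
Suppose that $w\in\He^3$ satisfies $|(Ew)'|\le1/2$ in $S$ and
\begin{equation}\label{w}
\Big[1+\omega\Big(w+w\,Gw-\tfrac12G(w^2)\Big)\Big]^2
=(1-2\eps^2w)\big[(1+Gw)^2+(w')^2\big].
\end{equation}
Then $z=x+\ii y=\zeta+(Ew)(\zeta)$ maps $S$ conformally onto a domain
$D=\{0<y<\bareta(x)\}$, and
\[
\Psi=U(y)-\im E\big(w+\tfrac12\omega w^2\big)(\zeta)
\]
solves \eqref{S}. The functions $\bareta\in C^2(\RR)$ and
$\Psi\in C^2(\overline D)$ are even in $x$. As $|x|\to\infty$, we have
$\bareta\to1$, $\Psi_x\to0$ and $\Psi_y-U'(y)\to0$, uniformly in $y$.
\end{lemma}

\begin{proof}
The strip is convex and $|z'-1|\le1/2$, so $z$ is bi-Lipschitz on $\overline S$,
and $x_\xi=y_t=\re z'\ge1/2$. Thus the line $t=0$ is mapped onto the real axis,
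and the line $t=1$ onto the graph of a positive $C^2$ function $\bareta$, on which
$y=1+w(\xi)$. These two curves form the boundary of the domain $z(S)$, whence
$z(S)=D$. Evenness follows from the symmetry of $Ef$.

The difference $\Psi-U(y)$ is harmonic and vanishes on the bottom, which gives
\eqref{S1} and \eqref{S2}. Condition \eqref{S3} holds because
$U(1+w)=m+w+\frac12\omega w^2$. On $t=1$ we therefore have $\Psi_\xi=0$ and
$\Psi_x^2+\Psi_y^2=\Psi_t^2/|z'|^2$, while \eqref{trace} yields
\[
\Psi_t=(1+\omega w)(1+Gw)-G\big(w+\tfrac12\omega w^2\big),\qquad
|z'|^2=(1+Gw)^2+(w')^2 .
\]
Hence \eqref{S4} is exactly \eqref{w}. Finally, the Cauchy--Riemann equations give
\begin{equation}\label{vel}
\Psi_y+\ii\Psi_x=U'(y)-F,\qquad
F=\frac{\big[E(w+\frac12\omega w^2)\big]'}{1+(Ew)'},
\end{equation}
and both $F$ and $w$ tend to zero at infinity.
\end{proof}

\section{Reduction to a fixed-point equation}

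\subsection{Long-wave scaling}

We look for $w$ in the form $w(\xi)=\eps^2v(r)$, where $r=\eps\xi$ and
$v\in\He^3$. Let
\[
\mu(\kappa)=\kappa\coth\kappa-1,\qquad\text{so that}\quad
0<\mu(\kappa)\le|\kappa|\ \text{ for }\kappa\ne0 .
\]
In the variable $r$, the operator $G$ becomes $1+\eps M_\eps$, where $M_\eps$ has
the symbol $\mu(\eps k)/\eps$. This symbol is at most $|k|$, and so the operators
$M_\eps:\He^3\to\He^2$ are bounded uniformly in $\eps$. Equation \eqref{w} now
reads
\begin{multline*}
\Big[1+\omega\eps^2v+\tfrac12\omega\eps^4v^2
+\omega\eps^5\big(vM_\eps v-\tfrac12M_\eps(v^2)\big)\Big]^2\\
=(1-2\eps^4v)\big[(1+\eps^2v+\eps^3M_\eps v)^2+\eps^6(v')^2\big].
\end{multline*}
Substitute $\omega=1-2\eps^2$ and expand. Apart from terms with the explicit
factor $\eps^5$, the left- and right-hand sides are
\[
1+2\eps^2v-4\eps^4v+2\eps^4v^2
\qquad\text{and}\qquad
1+2\eps^2v+2\eps^3M_\eps v-2\eps^4v+\eps^4v^2 .
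\]
Subtracting and dividing by $2\eps^4$, we see that \eqref{w} is equivalent to
\begin{equation}\label{v}
v+\eps^{-1}M_\eps v=\tfrac12v^2+\eps N_\eps(v).
\end{equation}
Here $N_\eps(v)$ is a polynomial in $v$, $M_\eps v$, $M_\eps(v^2)$ and $(v')^2$
without a constant term, whose coefficients are polynomials in $\eps$. By the
algebra property, $N_\eps:\He^3\to\He^2$ is bounded and Lipschitz on bounded sets,
uniformly in $\eps$.

Since $\mu(\kappa)=\kappa^2/3+O(\kappa^4)$ near zero, the formal limit of
\eqref{v} is the stationary Korteweg--de Vries equation, which has the soliton
$v_0$ as a solution:
\begin{equation}\label{kdv}
v_0-\tfrac13v_0''=\tfrac12v_0^2,\qquad v_0(r)=3\sech^2\big(\sqrt3\,r/2\big).
\end{equation}

\subsection{Existence of a solution near the soliton}

\begin{theorem}\label{T2}
For every sufficiently small $\eps>0$, equation \eqref{v} has a solution
$v\in\He^3$ such that $\|v-v_0\|_3\le C\eps$.
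\end{theorem}

\begin{proof}
Let $K_\eps=(1+\eps^{-1}M_\eps)^{-1}$ and $K_0=(1-\frac13\partial_r^2)^{-1}$. With
$\kappa=\eps k$, their symbols are $\eps^2/(\eps^2+\mu(\kappa))$ and
$\eps^2/(\eps^2+\kappa^2/3)$. The function $1/\mu(\kappa)-3/\kappa^2$ is bounded
near zero and is $O(1/|\kappa|)$ at infinity. Therefore
\[
\left|\frac{\eps^2}{\eps^2+\mu(\kappa)}-\frac{\eps^2}{\eps^2+\kappa^2/3}\right|
\le\eps^2\left|\frac1{\mu(\kappa)}-\frac3{\kappa^2}\right|
\le\frac{C\eps^2}{1+\eps|k|}\le\frac{C\eps}{1+|k|}.
\]
Thus $K_\eps-K_0$ has norm $O(\eps)$ as an operator from $\He^2$ to $\He^3$, and
$K_0$ is bounded between these spaces. Equation \eqref{v} takes the form
\[
v=\tfrac12K_0(v^2)+\eps B_\eps(v),\qquad
B_\eps(v)=\frac{K_\eps-K_0}{2\eps}(v^2)+K_\eps N_\eps(v),
\]
where $B_\eps:\He^3\to\He^3$ is bounded and Lipschitz on bounded sets, uniformly
in $\eps$. Writing $v=v_0+u$ and using $v_0=\frac12K_0(v_0^2)$, we arrive at
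\begin{equation}\label{u}
Lu=\tfrac12K_0(u^2)+\eps B_\eps(v_0+u),\qquad\text{where } Lu=u-K_0(v_0u).
\end{equation}

Let us check that $L$ is invertible on $\He^3$. Multiplication by $v_0$ is compact
from $\He^3$ to $\He^2$, by Rellich's theorem and the decay of $v_0$ and its
derivatives. By the Fredholm alternative, it suffices to show that $L$ is
injective. If $Lu=0$, then $u-\frac13u''=v_0u$. Differentiating \eqref{kdv} shows
that $v_0'$ solves the same equation, so the Wronskian $uv_0''-u'v_0'$ is
constant, and it is zero because it tends to zero at infinity. At $r=0$ this gives
$u(0)=0$, since $v_0'(0)=0$ and $v_0''(0)=-9/2$. Also $u'(0)=0$ by evenness, and
hence $u\equiv0$.

On the ball $\|u\|_3\le\rho\le1$, the map
$u\mapsto L^{-1}[\frac12K_0(u^2)+\eps B_\eps(v_0+u)]$ is bounded by
$C_1(\rho^2+\eps)$ and has Lipschitz constant at most $C_1(\rho+\eps)$, with $C_1$
independent of $\rho$ and $\eps$. For $\rho=2C_1\eps$ and small $\eps$, it is a
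contraction of this ball into itself. Its fixed point solves \eqref{u}.
\end{proof}

\section{Proof of Theorem 1}

Let $\eps$ be small, let $v$ be given by Theorem~\ref{T2}, and let
$w(\xi)=\eps^2v(\eps\xi)$.

\subsection{The velocity field}

If $f(\xi)=\eps^2u(\eps\xi)$ with $u\in\He^3$, then \eqref{Eprime} becomes
\[
(Ef)'(\zeta)=\frac{\eps^2}{2\pi}\int_\RR a(\eps k,t)\,\E^{\ii k\eps\xi}\hat u(k)\,\D k .
\]
By \eqref{emb} and \eqref{a}, it follows that
\[
|(Ef)'(\zeta)-\eps^2u(\eps\xi)|+|(Ef)''(\zeta)|\le C\eps^3\|u\|_3
\qquad\text{in }\overline S .
\]
Taking $u=v$, we get $(Ew)'=O(\eps^2)$. So Lemma~\ref{L1} applies and provides an
even solution of \eqref{S} with the required behaviour at infinity. Taking also
$u=v+\frac12\omega\eps^2v^2$, we find that the function $F$ in \eqref{vel}
satisfies $F=\eps^2v_0(\eps\xi)+O(\eps^3)$ and $\D F/\D z=O(\eps^3)$. Thus,
throughout $\overline D$,
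\begin{equation}\label{est}
\Psi_y=\omega y+\eps^2\big[2-v_0(\eps\xi)\big]+O(\eps^3),\qquad
|\Psi_x|+|\Psi_{xy}|+|\Psi_{yy}-\omega|=O(\eps^3).
\end{equation}
In particular, since $v_0(0)=3$,
\begin{equation}\label{signs}
\Psi_{yy}\ge\tfrac12\ \text{ in }\overline D,\qquad
\Psi_y(0,0)=-\eps^2+O(\eps^3)<0 ,
\end{equation}
and on the free surface
\begin{equation}\label{top}
y=1+\eps^2v_0(\eps\xi)+O(\eps^3),\qquad \Psi_y=1+O(\eps^3).
\end{equation}
It follows that $\nabla\Psi$ is a non-zero outward normal vector there.

\subsection{Monotonicity}

We use the strong maximum principle and Hopf's lemma in the following form
\cite[Theorem~3.5 and Lemma~3.4]{GT}. A non-constant solution of
$\Delta q+\mathbf{p}\cdot\nabla q=0$, with $\mathbf{p}$ bounded, does not attain
its infimum inside the domain. If it attains the infimum at a point of a $C^2$
boundary arc up to which it is $C^1$, then its outward normal derivative at that
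point is negative.

\begin{lemma}\label{L2}
We have $\Psi_x>0$ for $x>0$, $0<y\le\bareta(x)$, and $\Psi_{xy}(x,0)>0$ for
$x>0$.
\end{lemma}

\begin{proof}
The function $\Psi_x$ is harmonic in $D_+=D\cap\{x>0\}$. It vanishes on $x=0$ and
on $y=0$, and tends to zero at infinity. We split the remaining part of
$\partial D_+$, which lies on the free surface, into the arcs
\[
\Gamma_1=\{0<\eps\xi\le2\}\qquad\text{and}\qquad\Gamma_2=\{\eps\xi>2\}.
\]

On $(0,2]$, the function $v'(r)/r=\int_0^1v''(\theta r)\,\D\theta$ differs by
$O(\eps)$ from $v_0'(r)/r$, which is bounded above by a negative constant. Hence
on $\Gamma_1$ we have $\bareta'=w'/x_\xi<0$ and $\Psi_x=-\bareta'\Psi_y>0$.

To deal with $\Gamma_2$, we apply the tangential derivative
$\Psi_y\partial_x-\Psi_x\partial_y$ to \eqref{S4}. This gives
\begin{equation}\label{robin}
\nabla\Psi\cdot\nabla\Psi_x
=\Big(\Psi_{yy}+\frac{\Psi_x\Psi_{xy}+\eps^2}{\Psi_y}\Big)\Psi_x
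\qquad\text{on } y=\bareta(x).
\end{equation}
By \eqref{est} and \eqref{top}, the coefficient in brackets is
$1-\eps^2+O(\eps^3)$. Consider $q=\Psi_x/(y+\eps^3)$, for which
\[
\Delta q+\frac{2}{y+\eps^3}\,q_y=0\qquad\text{in } D_+ .
\]
According to \eqref{robin} and \eqref{top}, on the surface
$\nabla\Psi\cdot\nabla q=\beta q$, where
\[
\beta=1-\eps^2+O(\eps^3)-\frac{\Psi_y}{y+\eps^3}
=\eps^2\big[v_0(\eps\xi)-1\big]+O(\eps^3).
\]
Since $\cosh\sqrt3>5/2$, we have $v_0(r)<1/2$ for $r\ge2$, and so $\beta<0$ on
$\Gamma_2$.

Suppose that $q$ takes a negative value. Then it attains a negative minimum over
$\overline{D_+}$. The minimum point is not interior, and $q\ge0$ on
$\partial D_+\setminus\Gamma_2$, so this point lies on $\Gamma_2$. But there
$\nabla\Psi\cdot\nabla q=\beta q>0$, whereas an outward derivative at a minimum
cannot be positive.

Thus $\Psi_x\ge0$ in $D_+$. As $\Psi_x>0$ on $\Gamma_1$, the strong maximum
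principle gives $\Psi_x>0$ in $D_+$. Hopf's lemma then shows that
$\Psi_{xy}(x,0)>0$ for $x>0$. It also excludes zeros of $\Psi_x$ on $\Gamma_2$,
because at such a point the normal derivative of $\Psi_x$ would vanish by
\eqref{robin}.
\end{proof}

\subsection{The streamline pattern}

(i) By Lemma~\ref{L2}, $\bareta'=-\Psi_x/\Psi_y<0$ for $x>0$. Since $\bareta$ is
even and tends to $1$, we have $\bareta>1$ on $\RR$.

\smallskip

(ii) The velocity on the bottom, $\sigma(x)=\Psi_y(x,0)$, is even and, by
Lemma~\ref{L2}, strictly increasing for $x\ge0$. It is negative at $x=0$ by
\eqref{signs} and tends to $2\eps^2>0$ at infinity. So it has exactly two zeros
$\pm x_*$, and these are the stagnation points on the bottom.

For each $x$, the function $\Psi(x,\cdot)$ is strictly convex by \eqref{signs},
and has the values $0$ and $m>0$ at the ends of $[0,\bareta(x)]$. If $|x|\ge x_*$,
then $\sigma(x)\ge0$, and so $\Psi$ and $\Psi_y$ are positive for $y>0$. If
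$|x|<x_*$, then $\Psi(x,\cdot)$ decreases to a negative minimum at a point
$y_1(x)$ and then increases, passing through zero at a point $y_2(x)$, with
$0<y_1<y_2<\bareta$. Both functions are smooth by the implicit function theorem,
as $\Psi_{yy}(x,y_1)>0$ and $\Psi_y(x,y_2)>0$. Moreover,
\[
0=\Psi(x,y_2)\ge\sigma y_2+\tfrac14y_2^2,\qquad\text{whence}\quad y_2\le4|\sigma| .
\]
Therefore $y_1,y_2\to0$ as $|x|\to x_*$, and both curves join the two stagnation
points.

\smallskip

(iii) For $y>0$, the derivative $\Psi_x$ vanishes only on $x=0$, and $\Psi_y$ only
on $y=y_1(x)$. Hence $(0,y_1(0))$ is the only stagnation point off the bottom.

The region below the critical streamline is the set $\{\Psi<0\}$. The function
$p(x)=\Psi(x,y_1(x))=\min_y\Psi(x,y)$ is even and tends to zero as $|x|\to x_*$.
On $(0,x_*)$ it satisfies $p'(x)=\Psi_x(x,y_1(x))>0$. So the minimum $p(0)$ of
$\Psi$ is attained only at the stagnation point, and for each $\ell\in(p(0),0)$
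there is a unique $x_\ell\in(0,x_*)$ with $p(x_\ell)=\ell$.

By convexity, the compact set $\{\Psi=\ell\}$ meets the vertical line through $x$
in two points, one on each side of $y_1(x)$, if $|x|<x_\ell$. It meets this line
only at $(x,y_1(x))$ if $|x|=x_\ell$, and not at all if $|x|>x_\ell$. Being
compact, it is thus the union of two continuous graphs over $[-x_\ell,x_\ell]$
which meet only at their ends. This is a simple closed curve surrounding
$(0,y_1(0))$, and it is smooth because $\nabla\Psi\ne0$ on it.

\smallskip

(iv) The remaining streamlines in the fluid are the sets $\{\Psi=\ell\}$ with
$0<\ell\le m$. By convexity, every vertical line contains exactly one point of
such a set, and $\Psi_y>0$ at this point. By the implicit function theorem, the
set is the graph of a $C^2$ function on $\RR$.

\smallskip

The scaling of Section 2 preserves all these properties, and \eqref{b} covers all
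sufficiently large $b$. This completes the proof of Theorem~\ref{T1}. \qed

\begin{thebibliography}{99}

\bibitem{CV} A. Constantin and E. Varvaruca, Steady periodic water waves with
constant vorticity: regularity and local bifurcation. \emph{Arch. Ration. Mech.
Anal.} \textbf{199} (2011), 33--67.

\bibitem{FH} K. O. Friedrichs and D. H. Hyers, The existence of solitary waves.
\emph{Comm. Pure Appl. Math.} \textbf{7} (1954), 517--550.

\bibitem{FP} G. Friesecke and R. L. Pego, Solitary waves on FPU lattices: I.
Qualitative properties, renormalization and continuum limit. \emph{Nonlinearity}
\textbf{12} (1999), 1601--1627.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{GW} M. D. Groves and E. Wahl\'en, Small-amplitude Stokes and solitary
gravity water waves with an arbitrary distribution of vorticity. \emph{Physica D}
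\textbf{237} (2008), 1530--1538.

\bibitem{HW} S. V. Haziot and M. H. Wheeler, Large-amplitude steady solitary water
waves with constant vorticity. \emph{Arch. Ration. Mech. Anal.} \textbf{247}
(2023); arXiv:2110.04901.

\bibitem{Hur} V. M. Hur, Exact solitary water waves with vorticity. \emph{Arch.
Ration. Mech. Anal.} \textbf{188} (2008), 213--244.

\bibitem{KKL} V. Kozlov, N. Kuznetsov and E. Lokharu, Solitary waves on rotational
flows with an interior stagnation point, arXiv:1904.00401. Published as: Solitary
waves on constant vorticity flows with an interior stagnation point. \emph{J.
Fluid Mech.} \textbf{904} (2020), A4.

\bibitem{LW} E. Lokharu and M. H. Wheeler, On the vorticity threshold for steady
water waves, arXiv:2404.04523.

\bibitem{PS} R. L. Pego and S.-M. Sun, Asymptotic linear stability of solitary
water waves. \emph{Arch. Ration. Mech. Anal.} \textbf{222} (2016), 1161--1216;
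arXiv:1009.0494.

\bibitem{PW} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in
Differential Equations}. Prentice-Hall, 1967.

\bibitem{SW} A. Stefanov and J. D. Wright, Small amplitude traveling waves in the
full-dispersion Whitham equation. \emph{J. Dynam. Differential Equations}
\textbf{32} (2020), 85--99; arXiv:1802.10040.

\bibitem{TK} A. M. Ter-Krikorov, The solitary wave on the surface of a turbulent
liquid. \emph{USSR Comput. Math. Math. Phys.} \textbf{1} (1962), 1253--1264.

\bibitem{W} E. Wahl\'en, Steady water waves with a critical layer. \emph{J.
Differential Equations} \textbf{246} (2009), 2468--2483.

\end{thebibliography}

\end{document}
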